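# Killing forms on 2-step nilmanifolds: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Killing forms of every degree $k\ge 2$ on every simply connected 2-step nilpotent Lie group with a left-invariant Riemannian metric. The earlier classifications treat only left-invariant forms, and require either $k\le 3$ or a centre of dimension at most two. We remove all of these restrictions. In particular, the Heisenberg groups are the only irreducible 2-step nilmanifolds with a non-parallel Killing form of degree at least four.

## 1. Introduction

A $k$-form $\alpha$ on a Riemannian manifold is a *Killing form* if
$$\nabla_X\alpha=\tfrac1{k+1}\,\iota_X d\alpha\qquad\text{for all }X .$$
The Killing $k$-forms on a connected manifold form a finite-dimensional space, and $\iota_{\dot c}\alpha$ is parallel along every geodesic $c$ (see [Se]).

In this paper a *nilmanifold* is a simply connected, non-abelian, 2-step nilpotent Lie group $N$ with a left-invariant metric. Its Lie algebra is $\mathfrak n$, with centre $\mathfrak z$. "Irreducible" means de Rham irreducible.

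### Known results

The following results are due to del Barco and Moroianu.

**(F1)** [dBM2, Theorem 2.4, Proposition 3.3]. Every nilmanifold is a product $\mathbb R^a\times N_1\times\dots\times N_b$ of a Euclidean space and irreducible nilmanifolds. A nilmanifold is irreducible if and only if $\mathfrak n$ is not an orthogonal sum of two non-zero ideals. In that case its only parallel forms are the constants and the multiples of the volume form.

**(F2)** [dBM1]. On an irreducible nilmanifold, the spaces of left-invariant Killing 2-forms and 3-forms have dimension at most one. The first is non-zero exactly when $\mathfrak n$ has an orthogonal complex structure $J$ with $J[x,y]=[Jx,y]$. The second is non-zero exactly when $N$ is naturally reductive. For degree 2 see also [BDS] and [AD].

**(F3)** [dBM2, Theorem 5.3]. Suppose $\mathfrak z=\mathbb Rz$, so that $N$ is a Heisenberg group. The space of left-invariant Killing $k$-forms, $k\ge1$, is zero for even $k$ and is spanned by $z\wedge(dz)^{(k-1)/2}$ for odd $k$.

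**(F4)** [dBM2, Theorem 6.2]. If $N$ is irreducible and $\dim\mathfrak z=2$, every left-invariant Killing form of degree $4\le k<\dim N$ vanishes.

To my knowledge these are the best previous results; see also the survey [HO]. The authors of [dBM2] suspected that for larger centres the problem becomes intractable by standard methods.

### New results

Our first theorem removes the restriction on the centre in (F4).

**Theorem 1.** *Let $N$ be an irreducible nilmanifold with $\dim\mathfrak z\ge2$. Every left-invariant Killing form of degree $4\le k<\dim N$ vanishes.*

The second removes the assumption of left-invariance.

**Theorem 2.** *On an irreducible nilmanifold, every Killing form of degree $k\ge2$ is left-invariant.*

Together with (F2) and (F3), they give the following.

**Classification.** *Let $N$ be an irreducible nilmanifold and $2\le k<\dim N$. The space of all Killing $k$-forms on $N$ has dimension at most one. It is non-zero exactly in these cases:*

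1. *$k=2$, and $\mathfrak n$ has an orthogonal complex structure $J$ with $J[x,y]=[Jx,y]$;*
2. *$k=3$, and $N$ is naturally reductive;*
3. *$k\ge5$ is odd, and $N$ is a Heisenberg group with any left-invariant metric.*

The other positive degrees are classical. Killing 1-forms are dual to Killing vector fields, which are described in [W], and Killing forms of top degree are parallel.

The third theorem reduces the general case to the irreducible one. For left-invariant forms it is [dBM2, Corollary 3.5].

**Theorem 3.** *Every Killing form on a nilmanifold $N=\mathbb R^a\times N_1\times\dots\times N_b$ is the sum of a parallel form and of pull-backs of Killing forms on the factors. On a compact quotient of $N$ by a lattice, every Killing form of degree at least two is induced by a left-invariant form.*

### Method

As in [dBM2], we start from the component of a Killing form with the largest number $r$ of central arguments, and use the compact Lie algebra generated by the structure endomorphisms of $\mathfrak n$. The case $r=1$ is elementary. The case $1<r<k$ is excluded by an inequality for invariant exterior forms, Proposition 5. Its proof uses positivity of the anticommutator of a cubic operator with its adjoint. This idea is known as the $T_2$ condition in the theory of fermionic density matrices [E, M].

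For $r=k$ we use the following theorem of Nagy [N], also proved by Papadopoulos [P].

**(F5)** Let $\phi$ be a $k$-form on a Euclidean space, $k\ge4$. For a $(k-2)$-vector $\xi$, define the skew-symmetric map $T_\xi$ by $\langle T_\xi z,w\rangle=\phi(z,w,\xi)$. If every $T_\xi$, acting as a derivation, annihilates $\phi$, then $\phi$ is a linear combination of volume forms of mutually orthogonal $k$-planes.

We do not use (F4).

## 2. The Killing equation

Until Section 6, $N$ is irreducible. We identify vectors with covectors, and left-invariant forms with elements of $\Lambda\mathfrak n$.

Write $\mathfrak n=\mathfrak v\oplus\mathfrak z$ with $\mathfrak v=\mathfrak z^\perp$, and choose orthonormal bases $(e_i)$ of $\mathfrak v$ and $(z_t)$ of $\mathfrak z$. Define $A_z\in\mathfrak{so}(\mathfrak v)$ by $\langle A_zx,y\rangle=\langle z,[x,y]\rangle$, and put $A_t=A_{z_t}$. The $A_t$ have no common kernel. By irreducibility they are linearly independent, so $[\mathfrak n,\mathfrak n]=\mathfrak z$. Let $\mathfrak g\subset\mathfrak{so}(\mathfrak v)$ be the Lie algebra they generate.

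We will use irreducibility in the following form.

**(S)** *Let $W\subset\mathfrak v$ and $0\ne E\subset\mathfrak z$ be subspaces. If $A_wW=0$ for all $w\in\mathfrak z\cap E^\perp$, and $A_z(\mathfrak v\cap W^\perp)=0$ for all $z\in E$, then $E=\mathfrak z$.*

Indeed, $W\oplus E$ and its orthogonal complement are then ideals.

### Operators

Let $\varepsilon_X$ be exterior multiplication by $X$, with adjoint $\iota_X$. Abbreviate $\varepsilon_t=\varepsilon_{z_t}$ and $\iota_t=\iota_{z_t}$. Braces denote anticommutators.

An endomorphism $T$ of $\mathfrak v$ or of $\mathfrak z$, extended by zero, induces a derivation $T_*$ of $\Lambda\mathfrak n$, whose adjoint is $(T^{\mathsf T})_*$. In particular $\mathfrak g$ acts on $\Lambda\mathfrak n$, trivially on $\Lambda\mathfrak z$.

For $Y\in\mathfrak{so}(\mathfrak v)$ let $\omega_Y=\frac12\sum_i e_i\wedge Ye_i$, so that $\iota_x\omega_Y=Yx$. Let $L_Y$ be multiplication by $\omega_Y$. Its adjoint is $L_Y^*=\frac12\sum_i\iota_{Ye_i}\iota_{e_i}$.

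The relation $\{\iota_x,\varepsilon_y\}=\langle x,y\rangle$ gives, for $T,T'\in\operatorname{End}\mathfrak v$ and $Y,Z\in\mathfrak{so}(\mathfrak v)$,
$$\sum_i\varepsilon_{Te_i}\iota_{T'e_i}=(TT'^{\mathsf T})_*,\qquad [T_*,\iota_x]=-\iota_{T^{\mathsf T}x},\qquad[\iota_x,L_Y]=\varepsilon_{Yx},\tag{1}$$
$$Y_*\omega_Z=\omega_{[Y,Z]},\qquad [L_Z^*,L_Y]=-\tfrac12\operatorname{tr}(YZ)+(YZ)_* .\tag{2}$$

For $x\in\mathfrak v$ define
$$P_x=\sum_t\varepsilon_{A_tx}\iota_t,\qquad P_x^*=\sum_t\varepsilon_t\iota_{A_tx},\qquad D=\sum_tL_{A_t}\iota_t,\qquad Q=\sum_t\varepsilon_tA_{t*}.$$
By (1),
$$\{\iota_x,D\}=P_x,\qquad\{\iota_x,Q\}=P_x^*.\tag{3}$$

### The equations

For $x,y\in\mathfrak v$ and $z,w\in\mathfrak z$, Koszul's formula gives $\nabla_xy=\frac12[x,y]$, $\nabla_xz=\nabla_zx=-\frac12A_zx$ and $\nabla_zw=0$. Hence, on left-invariant forms,
$$-2\nabla_z=A_{z*},\qquad-2\nabla_x=P_x-P_x^*,\qquad d=-D.$$
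So $\alpha\in\Lambda^k\mathfrak n$ is Killing if and only if, with $\beta=\frac2{k+1}D\alpha$,
$$A_{z*}\alpha=\iota_z\beta\qquad(z\in\mathfrak z),\tag{4}$$
$$(P_x-P_x^*)\alpha=\iota_x\beta\qquad(x\in\mathfrak v).\tag{5}$$

We write $\alpha_q,\beta_q$ for the components in $\Lambda\mathfrak v\otimes\Lambda^q\mathfrak z$. Unlike in [dBM2], the index counts *central* arguments. Thus $\beta_{q-1}=\frac2{k+1}D\alpha_q$, and the equations read
$$A_{z*}\alpha_{q-1}=\iota_z\beta_q,\qquad P_x\alpha_{q+1}-P_x^*\alpha_{q-1}=\iota_x\beta_q.$$
Put $z=z_t$ in (4), apply $\varepsilon_t$ or $\iota_t$, and sum. This gives
$$Q\alpha_{q-1}=q\beta_q,\qquad Q^*\alpha_q=0.\tag{6}$$

**Lemma 4.** *If $\alpha\in\Lambda^k\mathfrak n$ is Killing and $Z\in\mathfrak{so}(\mathfrak v)$, then*
$$\sum_i\iota_{Ze_i}P_{e_i}\alpha_q=\frac{2(q+1)}{k+1}L_Z^*D\alpha_q-QL_Z^*\alpha_{q-2},\tag{7}$$
$$\sum_i|P_{e_i}\alpha_q|^2=\frac{2(q+1)}{k+1}|D\alpha_q|^2.\tag{8}$$

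*Proof.* By (3), and because $P_y^*$ commutes with $\iota_x$,
$$[L_Z^*,Q]=\tfrac12\sum_i\big(\iota_{Ze_i}P_{e_i}^*-P_{Ze_i}^*\iota_{e_i}\big)=\sum_i\iota_{Ze_i}P_{e_i}^*.$$
By (5), the left side of (7) therefore equals $2L_Z^*\beta_{q-1}+[L_Z^*,Q]\alpha_{q-2}$. Now (6) gives (7).

For (8), take $Z=A_s$ in (7), pair with $\iota_s\alpha_q$ and sum over $s$. The last term contributes nothing, since $Q^*\iota_s\alpha_q=-\iota_sQ^*\alpha_q=0$. ∎

## 3. An inequality for invariant forms

In this section $\mathfrak g$ may be any Lie subalgebra of $\mathfrak{so}(\mathfrak v)$.

**Proposition 5.** *Let $\mathfrak h$ be a simple ideal of $\mathfrak g$, of dimension $M$, and let $\mathcal I\subset\Lambda^p\mathfrak v$ be the space of $\mathfrak g$-invariant $p$-forms. Let $\kappa>0$ and $\delta\in\mathcal I$. Suppose that $\omega_Y\wedge\delta\ne0$ for some $Y\in\mathfrak h$, and that*
$$\langle\omega_Y\wedge\delta,\omega_Z\wedge\eta\rangle=\frac{1+\kappa}2\sum_i\langle Ye_i\wedge\delta,Ze_i\wedge\eta\rangle\tag{9}$$
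*for all $Y\in\mathfrak h$, $Z\in\mathfrak{so}(\mathfrak v)$ and $\eta\in\mathcal I$. Then $2M\kappa\le p$.*

*Proof.* **Step 1: normalising the Casimir operator.** Let $Y_1,\dots,Y_M$ be orthonormal for an invariant inner product on $\mathfrak h$. The operator $C_{\mathfrak h}=-\sum_aY_a^2$ is positive semidefinite and commutes with $\mathfrak g$. Let $\mathfrak u$ be its image, $l=\dim\mathfrak u$, and $\pi$ the orthogonal projection onto $\mathfrak u$.

Let $S$ equal $C_{\mathfrak h}^{-1/4}$ on $\mathfrak u$ and the identity on $\mathfrak u^\perp$. The induced algebra automorphism $\hat S$ of $\Lambda\mathfrak v$ is symmetric, commutes with $\mathfrak g$, and satisfies $\hat S\omega_Z=\omega_{SZS}$. Put
$$Z_a=S^2Y_a,\qquad L_a=L_{Z_a},\qquad\psi=\hat S\delta,$$
and scale $\delta$ so that $|\psi|=1$. Then
$$\sum_aZ_a^2=-\pi,\qquad-\operatorname{tr}(Z_aZ_b)=\frac lM\,\delta_{ab}.\tag{10}$$
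The second identity holds because $\operatorname{tr}(S^4YY')$ is an invariant symmetric form on the compact simple algebra $\mathfrak h$.

Let $Z\in\mathfrak{so}(\mathfrak v)$ commute with $S$. Applying (9) to $Y_a$, $S^2Z$ and $\hat S^2\delta$ gives
$$\begin{aligned}\langle L_a\psi,\omega_Z\wedge\psi\rangle&=\frac{1+\kappa}2\sum_i\langle Y_aSe_i\wedge\psi,ZSe_i\wedge\psi\rangle\\&=\frac{1+\kappa}2\sum_i\langle Z_ae_i\wedge\psi,Ze_i\wedge\psi\rangle.\end{aligned}\tag{11}$$

**Step 2: a lower bound.** Define $\gamma\in\operatorname{End}\mathfrak v$ by $\langle\gamma x,y\rangle=\langle\iota_x\psi,\iota_y\psi\rangle$. Then $\langle x\wedge\psi,y\wedge\psi\rangle=\langle(1-\gamma)x,y\rangle$, so $0\le\gamma\le1$. Since $\psi$ is invariant, $\gamma$ commutes with $\mathfrak h$, hence with $S$ and the $Z_a$.

Choose an orthonormal basis $u_1,\dots,u_l$ of $\mathfrak u$ consisting of common eigenvectors of $S$ and $\gamma$. Write $\gamma u_j=\gamma_ju_j$ and $\mu=\sum_j\gamma_j$. Then $\mu\le\operatorname{tr}\gamma=p$.

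Also $\mu<l$. Otherwise $u\wedge\psi=0$ for all $u\in\mathfrak u$, so $\hat S(\omega_{Y_a}\wedge\delta)=L_a\psi=0$ for all $a$, contrary to the hypothesis.

Consider the cubic operators
$$F_j=\sum_aL_a\iota_{Z_au_j}.$$
The endomorphism $Z$ with $\omega_Z=u_j\wedge Z_au_j$ commutes with $S$. Insert it in (11) and sum over $a$:
$$\sum_a\langle L_a\psi,u_j\wedge Z_au_j\wedge\psi\rangle=(1+\kappa)(1-\gamma_j).$$
By (1) and (10), $\sum_a\iota_{Z_au_j}L_a=F_j-\varepsilon_{u_j}$. So the left side is $(1-\gamma_j)-\langle F_j\psi,u_j\wedge\psi\rangle$. Moreover $\{\iota_{u_j},F_j\}=\sum_a\varepsilon_{Z_au_j}\iota_{Z_au_j}$, whence $\langle\{\iota_{u_j},F_j\}\psi,\psi\rangle=\gamma_j$. Therefore
$$\langle F_j\psi,u_j\wedge\psi\rangle=-\kappa(1-\gamma_j),\qquad\langle F_j^*\psi,\iota_{u_j}\psi\rangle=\gamma_j+\kappa(1-\gamma_j).\tag{12}$$
The last number is positive, so $\gamma_j>0$. By Cauchy–Schwarz,
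$$|F_j\psi|^2+|F_j^*\psi|^2\ge\kappa^2(1-\gamma_j)+\frac{(\gamma_j+\kappa(1-\gamma_j))^2}{\gamma_j}=\gamma_j+\kappa(1-\gamma_j)\Big(2+\frac\kappa{\gamma_j}\Big).$$
The right side is convex in $\gamma_j>0$. Jensen's inequality gives
$$\sum_j\big(|F_j\psi|^2+|F_j^*\psi|^2\big)\ge\mu+\frac\kappa\mu(l-\mu)(2\mu+\kappa l).\tag{13}$$

**Step 3: an upper bound.** The anticommutation relations give
$$\{F_j,F_j^*\}=\sum_{a,b}\Big(\langle Z_au_j,Z_bu_j\rangle L_aL_b^*+\varepsilon_{Z_bu_j}[L_b^*,L_a]\iota_{Z_au_j}\Big).$$
By (1), (2) and (10),
$$[L_b^*,L_a]=\frac l{2M}\delta_{ab}+(Z_aZ_b)_*,\qquad\sum_a[(Z_aZ_b)_*,\iota_{Z_au_j}]=\iota_{Z_bu_j}.$$
Summing over $j$, and using that the $Z_a$ vanish on $\mathfrak u^\perp$, we obtain
$$\sum_j\{F_j,F_j^*\}=\frac lM\sum_aL_aL_a^*+\Big(\frac l{2M}+1\Big)\pi_*-\sum_{a,b}(Z_bZ_a)_*(Z_aZ_b)_*.$$

We evaluate the three terms on $\psi$. Since $\sum_jF_j\iota_{u_j}=2\sum_aL_aL_a^*$, equation (12) gives $2\sum_a|L_a^*\psi|^2=\mu+\kappa(l-\mu)$. Next, $\langle\pi_*\psi,\psi\rangle=\mu$. Finally, by (10),
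$$\sum_{a,b}|(Z_aZ_b)_*\psi|^2\ge\sum_a\langle(Z_a^2)_*\psi,\psi\rangle^2\ge\frac{\mu^2}M.$$
Hence
$$\sum_j\big(|F_j\psi|^2+|F_j^*\psi|^2\big)\le\mu+\frac1{2M}(l-\mu)(2\mu+\kappa l).\tag{14}$$
Since $0<\mu<l$, inequalities (13) and (14) give $2M\kappa\le\mu\le p$. ∎

## 4. Proof of Theorem 1

Suppose that $\dim\mathfrak z\ge2$ and that $0\ne\alpha\in\Lambda^k\mathfrak n$ is Killing, with $4\le k<\dim N$. Let $r$ be the largest index with $\alpha_r\neq0$, and put $\sigma=\alpha_r$. Since $\beta_{r+1}=0$, equations (4) and (5) give
$$A_{z*}\sigma=0,\qquad P_x^*\sigma=0.\tag{15}$$
In particular $\sigma$ is $\mathfrak g$-invariant.

If $D\sigma=0$, then (8) gives $P_x\sigma=0$ for all $x$. Then $\sigma$ is parallel, contradicting (F1). So $D\sigma\ne0$, and in particular $r\ge1$. We derive a contradiction in each of three cases.

### 4.1. The case $r=1$

Write $\sigma=\sum_tz_t\wedge\sigma_t$, with $\mathfrak g$-invariant $\sigma_t\in\Lambda^{k-1}\mathfrak v$. The equation $P_x^*\sigma=0$ says
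$$\iota_{A_sx}\sigma_t=\iota_{A_tx}\sigma_s.$$
Applying $A_{u*}$ shows that $\iota_{A_uA_sx}\sigma_t$ is symmetric in $s,t$. The displayed identity, used at the vector $A_sx$, shows that it is also symmetric in $u,t$. It is therefore totally symmetric, and $\iota_{[A_u,A_s]x}\sigma=0$.

The subspace $\mathfrak v_0=\{x\in\mathfrak v:\iota_x\sigma=0\}$ and its orthogonal complement $\mathfrak v_1\ne0$ are $\mathfrak g$-invariant. We have shown that $[A_u,A_s]\mathfrak v_1\subset\mathfrak v_0\cap\mathfrak v_1=0$. So $\mathfrak v_1$ is an orthogonal sum of planes $V_j$ on which $A_z=\langle\lambda_j,z\rangle J_j$. Here $J_j$ is a rotation by a right angle and $0\ne\lambda_j\in\mathfrak z$.

For $x\in V_j$ we have $P_x^*=\varepsilon_{\lambda_j}\iota_{J_jx}$. Thus
$$\iota_x\sigma\in\lambda_j\wedge\Lambda\mathfrak v\qquad(x\in V_j).$$
Choose the basis of $\mathfrak z$ so that $\lambda_1\in\mathbb Rz_1$. Let $W$ be the sum of the $V_j$ with $\lambda_j\in\mathbb Rz_1$, and let $W^\perp$ be its complement in $\mathfrak v$. The last display shows that $\iota_y\iota_x\sigma=0$ for $x\in W$ and $y\in W^\perp$. Hence
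$$\sigma=z_1\wedge\delta+\sum_tz_t\wedge\sigma'_t,\qquad0\ne\delta\in\Lambda^{k-1}W,\quad\sigma_t'\in\Lambda^{k-1}W^\perp.$$

By (5), $P_x\sigma=\iota_x\beta_0$, so $\iota_xP_y\sigma+\iota_yP_x\sigma=0$. For $x\in W$ and $y\in W^\perp$ this becomes
$$A_1y\wedge\iota_x\delta+\sum_tA_tx\wedge\iota_y\sigma'_t=0.$$
The two terms have degrees $k-2$ and $1$ in $W$. Since $k\ge4$, both vanish. Choosing $x$ with $\iota_x\delta\neq0$ gives $A_1W^\perp=0$. By (S), $\mathfrak z=\mathbb Rz_1$, a contradiction.

### 4.2. The case $2\le r<k$

Put $p=k-r>0$, and let $\mathcal I$ be the space of $\mathfrak g$-invariant elements of $\Lambda^p\mathfrak v$. The compact Lie algebra $\mathfrak g$ is the direct sum of its centre and its simple ideals. For one of these summands $\mathfrak h$, let $A_z^{\mathfrak h}$ be the $\mathfrak h$-component of $A_z$, and put
$$D^{\mathfrak h}\sigma=\sum_t\omega_{A_t^{\mathfrak h}}\wedge\iota_t\sigma.$$
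Because $\sigma$ is invariant, these are the $\mathfrak g$-isotypic components of $D\sigma$.

Since $r\geq2$, equation (6) shows that $D\sigma$ lies in the image of $Q$. That image is orthogonal to all $\mathfrak g$-invariant forms. As $D\sigma\ne0$, there is a *simple* ideal $\mathfrak h$ with $D^{\mathfrak h}\sigma\ne0$. Let $M=\dim\mathfrak h\ge3$.

Let $\tau'$ be the isotypic component of $\alpha_{r-2}$ of type $\mathfrak h$. By (4),
$$(A_z^{\mathfrak h})_*\tau'=\tfrac2{k+1}\,\iota_zD^{\mathfrak h}\sigma.$$
So $\iota_zD^{\mathfrak h}\sigma=0$ for $z$ in a subspace of $\mathfrak z$ of codimension at most $M$. The non-zero form $D^{\mathfrak h}\sigma$ has degree $r-1$ in $\mathfrak z$. Hence
$$r-1\le M.\tag{16}$$

Now put $\kappa=p/(r+1)$, so that $1+\kappa=(k+1)/(r+1)$. On $\mathfrak{so}(\mathfrak v)\otimes\mathcal I$ define the $\mathfrak g$-invariant symmetric bilinear form
$$H(Y\otimes\delta,Z\otimes\eta)=\langle\omega_Y\wedge\delta,\omega_Z\wedge\eta\rangle-\frac{1+\kappa}2\sum_i\langle Ye_i\wedge\delta,Ze_i\wedge\eta\rangle.$$
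Its null space $\mathcal N$ is a $\mathfrak g$-submodule.

Write $\iota_t\sigma=\sum_I\sigma_{t,I}\wedge z_I$, where $(z_I)$ is the monomial basis of $\Lambda^{r-1}\mathfrak z$ and $\sigma_{t,I}\in\mathcal I$. Pair (7), for $q=r$, with $\eta\wedge z_I$, where $\eta\in\mathcal I$. The term in the image of $Q$ drops out, and the result says exactly that
$$\sum_tA_t\otimes\sigma_{t,I}\in\mathcal N.$$
Taking isotypic components gives $\sum_tA_t^{\mathfrak h}\otimes\sigma_{t,I}\in\mathcal N\cap(\mathfrak h\otimes\mathcal I)$.

The adjoint representation of a compact simple Lie algebra is absolutely irreducible. So this intersection equals $\mathfrak h\otimes U$ for a subspace $U\subset\mathcal I$. Since $D^{\mathfrak h}\sigma\ne0$, there are $\delta\in U$ and $Y\in\mathfrak h$ with $\omega_Y\wedge\delta\ne0$.

Proposition 5 applies to this $\delta$ and gives $2M\le r+1$. With (16) we get $M\le2$, a contradiction.

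### 4.3. The case $r=k$

Put
$$\phi=\tfrac2{k+1}\sigma\in\Lambda^k\mathfrak z,\qquad\tau=\alpha_{k-2},\qquad\nu=\tfrac{k-1}2.$$
Equations (3)–(5) give
$$A_{z*}\tau=\iota_zD\phi,\qquad P_x^*\tau=\nu P_x\phi.\tag{17}$$
Write $\tau=\sum_I\omega_{B_I}\wedge z_I$ in the monomial basis of $\Lambda^{k-2}\mathfrak z$. Extend $z_I\mapsto B_I$ to a linear map $\xi\mapsto B_\xi$. With $T_\xi$ as in (F5), the first equation in (17) reads
$$[B_\xi,A_z]=A_{T_\xi z}.\tag{18}$$

Let $K$ be the identity component of the group of orthogonal automorphisms of $\mathfrak n$. Its Lie algebra $\mathfrak k$ consists of the pairs $(B,T)\in\mathfrak{so}(\mathfrak v)\oplus\mathfrak{so}(\mathfrak z)$ with $[B,A_z]=A_{Tz}$. So $(B_\xi,T_\xi)\in\mathfrak k$.

**Step 1: $\phi$ is $K$-invariant.** In the associative algebra $\operatorname{End}\mathfrak v\otimes\Lambda\mathfrak z$, put
$$\mathbf A=\sum_tA_t\otimes z_t,\qquad\mathbf B=\sum_IB_I\otimes z_I,\qquad\mathbf F=\sum_tA_t\otimes\iota_t\phi.$$
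The second equation in (17) is $\sum_{t,I}B_IA_t\otimes z_t\wedge z_I=-\nu\mathbf F$. This identity and its transpose give
$$\mathbf{BA}=(-1)^{k-1}\nu\mathbf F,\qquad\mathbf{AB}=\nu\mathbf F.\tag{19}$$
Computing $\mathbf{ABA}$ in two ways gives $\mathbf{FA}=(-1)^{k-1}\mathbf{AF}$, that is,
$$\sum_{s,t}[A_s,A_t]\otimes z_s\wedge\iota_t\phi=0.\tag{20}$$

Define the positive definite operator $\Gamma$ on $\mathfrak z$ by $\langle\Gamma z,w\rangle=-\operatorname{tr}(A_zA_w)$. If $(B,T)\in\mathfrak k$, then $T$ commutes with $\Gamma$, and $-\operatorname{tr}(B[A_s,A_t])=\langle\Gamma Tz_s,z_t\rangle$. So (20) implies $(\Gamma T)_*\phi=0$.

In particular every $T_\xi$ commutes with $\Gamma$. Thus $\phi(z,w,\dots)=0$ whenever $z,w$ lie in different eigenspaces $\mathfrak z_\lambda$ of $\Gamma$. It follows that $\phi=\sum_\lambda\phi_\lambda$ with $\phi_\lambda\in\Lambda^k\mathfrak z_\lambda$. The equation $\sum_\lambda\lambda T_*\phi_\lambda=0$ now gives $T_*\phi=0$.

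**Step 2: $\dim\mathfrak z=k$.** Average $\alpha$ over the compact group $K$. The result is a Killing form with the same $\phi$, so we may assume that $\alpha$ is $K$-invariant. Then
$$[B_{\xi'},B_\xi]=B_{(T_{\xi'})_*\xi},\qquad[T_{\xi'},T_\xi]=T_{(T_{\xi'})_*\xi}.\tag{21}$$
By Step 1, (F5) applies to $\phi$. After scaling $\alpha$ and choosing the basis,
$$\phi=v+\phi',\qquad v=z_1\wedge\dots\wedge z_k,\qquad\phi'\in\Lambda^kE^\perp,$$
where $E=\operatorname{span}(z_1,\dots,z_k)$ and $E^\perp$ is its complement in $\mathfrak z$.

If $\xi\in\Lambda^{k-3}E\wedge E^\perp$, then $T_\xi=0$. By (21), $B_\xi$ commutes with every $B_{\xi'}$, and so $B_{(T_{\xi'})_*\xi}=0$. As $\xi'$ runs over $\Lambda^{k-2}E$, the map $T_{\xi'}$ runs over $\mathfrak{so}(E)$. This algebra has no non-zero invariants in $\Lambda^{k-3}E$, because $0<k-3<k$. Hence the vectors $(T_{\xi'})_*\xi$ span $\Lambda^{k-3}E\wedge E^\perp$, and
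$$B_\xi=0\qquad\text{for }\xi\in\Lambda^{k-3}E\wedge E^\perp.$$

For $1\le s,t\le k$ put $R_{st}=B_{\iota_s\iota_tv}$. The component of the second equation of (19) in $E^\perp\wedge\Lambda^{k-2}E$ now gives $A_wR_{st}=0$ for $w\in E^\perp$. The component of the first equation in $\Lambda^{k-1}E$ gives
$$\sum_{t=1}^kR_{st}A_t=\nu A_s\qquad(1\le s\le k).\tag{22}$$
Hence $A_wA_z=0$ for $w\in E^\perp$ and $z\in E$. Applying (S) with $W=\sum_{z\in E}A_z\mathfrak v$, we obtain $E=\mathfrak z$.

We now have
$$\phi=v,\qquad\tau=\sum_{s<t}\omega_{R_{st}}\wedge\iota_s\iota_tv,\qquad[R_{st},A_u]=\delta_{tu}A_s-\delta_{su}A_t.$$
By (21) and (18), $T_\xi\mapsto B_\xi$ is a faithful representation of $\mathfrak{so}(k)$ on $\mathfrak v$. This has three consequences:

- $\dim\mathfrak v\ge k$, by comparing the dimensions of $\mathfrak{so}(k)$ and $\mathfrak{so}(\mathfrak v)$.
- $\Gamma=\frac1k(\operatorname{tr}C)\operatorname{Id}$, where $C=-\sum_tA_t^2>0$, because $\Gamma$ commutes with $\mathfrak{so}(k)$.
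- $\operatorname{tr}(A_uR_{st})=0$, because for $k\ge4$ there is no non-zero invariant pairing between $\mathbb R^k$ and $\mathfrak{so}(k)$. Equivalently, $L_{A_u}^*\tau=0$.

**Step 3: a bound on the Casimir operator.** Let $\Omega=-\sum_{s<t}R_{st}^2$. We claim that
$$\Omega\ge\nu^2/2.\tag{23}$$
The operator $\Omega$ commutes with every $R_{st}$. By (22) and its transpose,
$$[\Omega,A_u]=\sum_t(R_{ut}A_t+A_tR_{ut})=\nu A_u-\nu A_u=0.$$
Let $V$ be an eigenspace of $\Omega$, with eigenvalue $\lambda$. The block matrix $(R_{st})$ is a symmetric operator on $V^k$, and its square has trace $2\lambda\dim V$. By (22), it acts as $\nu$ on the vectors $(A_1x,\dots,A_kx)$, $x\in V$. These form a subspace of dimension $\dim V$. So $2\lambda\ge\nu^2$, which proves (23).

**Step 4: the norm identity for $\tau$.** Put $\Theta=\sum_{s,t}\varepsilon_s\iota_t(A_tA_s)_*$. From (1) and (2),
$$\sum_iP_{e_i}^*P_{e_i}=\Gamma_*+\Theta,\qquad\sum_iP_{e_i}P_{e_i}^*=C_*+\Theta,$$
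$$D^*D=\tfrac12\Gamma_*+\Theta+\sum_{s,t}\varepsilon_s\iota_tL_{A_t}L_{A_s}^*.$$
Let $G=\langle\Gamma_*\tau,\tau\rangle$ and $\theta=\langle\Theta\tau,\tau\rangle$. Since $L_{A_s}^*\tau=0$, identity (8) for $q=k-2$ reads
$$G+\theta=\frac{2(k-1)}{k+1}\Big(\frac G2+\theta\Big),\qquad\text{that is,}\qquad2G=(k-3)\theta.\tag{24}$$

We have $|\tau|^2=\frac12\operatorname{tr}\Omega$. Using (23) and $\dim\mathfrak v\ge k$,
$$2G=\frac{k-2}k\operatorname{tr}C\,\operatorname{tr}\Omega\ge(k-2)\frac{\nu^2}2\operatorname{tr}C.$$
On the other hand, by (17) and (23),
$$\theta=\sum_i|P_{e_i}^*\tau|^2-\langle C_*\tau,\tau\rangle=\nu^2\operatorname{tr}C-\operatorname{tr}(C\Omega)\le\frac{\nu^2}2\operatorname{tr}C.$$
Now (24) gives $k-2\le k-3$, a contradiction. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The case $k=\dim N$ is clear, so let $2\le k<\dim N$. The group $N$ acts, through left translations $\mathsf L_a$, on the finite-dimensional space $\mathcal K$ of all Killing $k$-forms.

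**Lemma 6.** *This action is unipotent.*

*Proof.* Since $N$ is connected and nilpotent, $\mathcal K\otimes\mathbb C$ is a sum of generalised weight spaces, each containing a common eigenvector. Such an eigenvector has the form $\chi\alpha$, where $\chi:N\to\mathbb C^*$ is a character and $0\ne\alpha\in\Lambda^k\mathfrak n\otimes\mathbb C$. Write $-2\,d\chi=\chi\ell$. Since $[\mathfrak n,\mathfrak n]=\mathfrak z$, we have $\ell\in\mathfrak v\otimes\mathbb C$. We must show that $\ell=0$. Suppose not.

Put $\beta=\frac1{k+1}(2D\alpha+\ell\wedge\alpha)$. The Killing equation for $\chi\alpha$ consists of (4) and
$$(\ell(x)+P_x-P_x^*)\alpha=\iota_x\beta\qquad(x\in\mathfrak v).\tag{25}$$
In particular (6) still holds.

Use the Hermitian product that is linear in the first variable, and put $b_q(x)=\langle\iota_x\beta_q,\alpha_q\rangle$ for real $x\in\mathfrak v$. By (3) and (6),
$$\langle P_x^*\alpha_{q-1},\alpha_q\rangle=q\,b_q(x).\tag{26}$$
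Pairing (25) with $\alpha_q$ therefore gives
$$b_q(x)-\overline{b_{q+1}(x)}=\frac{\ell(x)}{q+1}|\alpha_q|^2.\tag{27}$$

Let $\sigma=\alpha_r$ be the non-zero component with largest $r$. Then $\beta_r=\frac1{k+1}\ell\wedge\sigma$, and (27) for $q=r$ reads
$$\langle\iota_x(\ell\wedge\sigma),\sigma\rangle=\frac{k+1}{r+1}\ell(x)|\sigma|^2.$$
Extend both sides complex linearly in $x$ and put $x=\bar\ell$. This gives $|\ell\wedge\sigma|^2=\frac{k+1}{r+1}|\ell|^2|\sigma|^2$. Since $|\ell\wedge\sigma|\le|\ell||\sigma|$, we get $r=k$. Thus $\sigma\in\Lambda^k\mathfrak z\otimes\mathbb C$ and $b_k(x)=\ell(x)|\sigma|^2/(k+1)$.

Put $\rho=\alpha_{k-1}$. Since $\iota_xD\sigma=P_x\sigma$, the definition of $\beta$ and (26) give
$$(k+1)b_{k-1}(x)=2k\,\overline{b_k(x)}+\langle\iota_x(\ell\wedge\rho),\rho\rangle.$$
Combining this with (27) for $q=k-1$, we obtain
$$\frac{k+1}k\ell(x)|\rho|^2-\langle\iota_x(\ell\wedge\rho),\rho\rangle=\frac{k-1}{k+1}\,\overline{\ell(x)}\,|\sigma|^2.\tag{28}$$
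In particular $\rho\ne0$. So $\iota_x\alpha\ne0$ for a dense set of $x\in\mathfrak v$.

The operator $\iota_x$ commutes with the skew-Hermitian operator $P_x-P_x^*$. Applying it to (25) gives $(P_x-P_x^*)\iota_x\alpha=-\ell(x)\iota_x\alpha$. Hence $\ell$ is purely imaginary, say $\ell=\sqrt{-1}\,y$ with $0\ne y\in\mathfrak v$. Putting $x=y$ in (28) gives
$$\frac{k+1}k|y|^2|\rho|^2-|y\wedge\rho|^2=-\frac{k-1}{k+1}|y|^2|\sigma|^2.$$
The left side is non-negative and the right side is negative, a contradiction. ∎

Let $\mathcal K_0\subset\mathcal K$ be the subspace of left-invariant forms. By Theorem 1, (F2) and (F3), $\dim\mathcal K_0\le1$.

Suppose that $\mathcal K\ne\mathcal K_0$. By Lemma 6, both $\mathcal K$ and $\mathcal K/\mathcal K_0$ have non-zero fixed vectors. So $\mathcal K_0=\mathbb R\psi$ with $\psi\ne0$, and there is $\alpha\in\mathcal K$ with
$$\mathsf L_a^*\alpha=\alpha+f(a)\psi,$$
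where $f:N\to\mathbb R$ is a non-zero homomorphism. The linear form $f\circ\exp$ vanishes on $\mathfrak z$, so it is non-zero on $\mathfrak v$.

For $x\in\mathfrak v$, the curve $\exp(tx)$ is a geodesic. The contraction of $\alpha$ with its velocity has constant norm. That is,
$$\big|\iota_x\alpha(1_N)+t\,f(\exp x)\,\iota_x\psi\big|$$
is independent of $t$. So $f(\exp x)\iota_x\psi=0$. By density, $\iota_x\psi=0$ for all $x\in\mathfrak v$, and $\psi\in\Lambda^k\mathfrak z$.

For such a form, (5) reads $P_x\psi=\frac2{k+1}P_x\psi$. Since $k\geq2$, this gives $\sum_tA_t\otimes\iota_t\psi=0$. The $A_t$ are linearly independent, so $\psi=0$, a contradiction. ∎

## 6. Proof of Theorem 3

The first part adapts the product computations of [MS] and [dBM2, Proposition 3.2].

Write $N=N_1\times N'$. Let $\alpha$ be a Killing $k$-form, $k\ge1$, and now put $\beta=\frac1{k+1}d\alpha$. A superscript $j$ denotes the component of degree $j$ along $N_1$. Write $d=d_1+d_2$ according to the two factors.

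For vector fields $x$ on $N_1$ and $y$ on $N'$, the Killing equation is
$$\nabla_x\alpha^{j-1}=\iota_x\beta^j,\qquad\nabla_y\alpha^j=\iota_y\beta^j.\tag{29}$$
It follows that $d_1\alpha^{j-1}=j\beta^j$ and $d_2\alpha^j=(k+1-j)\beta^j$.

Let $1\le j\le k$. Then $d_1\beta^j=0$, and $d\beta=0$ gives $d_2\beta^{j+1}=0$. Since $d_2$ commutes with $\nabla_x$ and anticommutes with $\iota_x$,
$$(k+1-j)\nabla_x\beta^j=d_2\nabla_x\alpha^j=-\iota_xd_2\beta^{j+1}=0.$$

Fix a point of $N'$ and $k+1-j$ tangent vectors there. Insert them as the last arguments of $\alpha^{j-1}$ and $\beta^j$. We obtain a $(j-1)$-form $\zeta$ and a parallel $j$-form $\vartheta$ on $N_1$, with $\nabla_x\zeta=\iota_x\vartheta$.

Suppose $\vartheta\ne0$. Then $j=\dim N_1\ge3$ by (F1), and $\zeta$ is a Killing form with $d\zeta=j\vartheta\ne0$. By Theorem 2, $\zeta$ is left-invariant. But $N_1$ is unimodular, so its left-invariant forms of degree $\dim N_1-1$ are closed. This contradiction shows that $\beta^j=0$ for $1\le j\le k$.

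By (29), the forms $\alpha^1,\dots,\alpha^{k-1}$ are parallel, while $\alpha^k$ and $\alpha^0$ are pull-backs of Killing forms on $N_1$ and $N'$. Induction on the number of non-flat factors proves the first assertion.

For the second, recall that a parallel form on a product is a sum of wedge products of parallel forms on the factors. By (F1), all parallel forms on $N$ are therefore left-invariant. The Killing forms on $\mathbb R^a$ are the forms $\eta+\iota_X\eta'$, where $\eta,\eta'$ are constant and $X$ is the position vector field.

By the first assertion and Theorem 2, every Killing form of degree $k\ge2$ on $N$ is thus a left-invariant form plus a term $\iota_X\eta'$. If it descends to a compact quotient, its norm is bounded, and so $\eta'=0$. ∎
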